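\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Boson Stars with Positive Binding Energy:\\
Obstruction to Dispersal and Formation from Dilute Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically boson stars whose mass exceeds the rest mass of their constituents. We treat a class of potentials containing the solitonic and axionic ones, with a field scale well below the Planck mass. We prove that such stars exist, and that perturbations of finite size and without any symmetry cannot disperse them while the evolution avoids a strong-field phase. For bounded potentials, including the axionic potential and the solitonic potential levelled off at field values that the stars do not reach, we also prove that they form from open sets of dilute initial data. Negative binding energy is thus needed neither for the survival of a boson star nor for its formation.
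\end{abstract}

\section{Introduction}
Boson stars (BSs) are self-gravitating equilibria of a massive complex scalar field \cite{Kaup,RB}, and are among the simplest horizonless compact objects \cite{LP}. For a free field their existence was proved by Bizo\'n and Wasserman \cite{BW}. Self-interactions such as the \textit{solitonic} \cite{Lee} and \textit{axionic} \cite{GMP} potentials introduce a field scale $\sigma_0$. As $\sigma_0\to0$, they connect BSs to the Q-balls of flat space \cite{Coleman}.

A BS of mass $M$ and Noether charge $N$, made of a field of mass $\mu$, has \textit{binding energy} $E_B=M-\mu N$. If $E_B>0$, the conservation laws appear to allow all its matter to escape. In flat space, classically stable solitons with $E_B>0$ have nevertheless long been known \cite{FLS}, and Jeanjean and Lu \cite{JL} constructed the analogous local minimizers for nonlinear Schr\"odinger equations.

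In general relativity the evidence is numerical. Marks \cite{Marks25} found solitonic BSs with $E_B>0$ that survive explicit radial perturbations. He conjectured that the potential obstructs their dispersal and that they do not generically form by collapse, and he asked about non-radial perturbations and the axionic potential. His subsequent study \cite{Marks26} found no instability in 3+1 evolutions of two such models, lasting up to $\mu t=1.6\times10^4$. It also evolved collapsing Gaussian clouds, none of which produced a BS with $E_B>0$.

In this work we prove three results for small $\sigma_0$. BSs with $E_B>0$ exist for a wide class of potentials. A nonlinear energy barrier, valid without symmetry, obstructs their dispersal. Finally, for bounded potentials they form from open sets of dilute data, so their formation is not confined to data of positive codimension. Our statements about unlimited times assume that no strong-field region develops, in senses made precise below. The first two results cover the exact potential of Refs.~\cite{Marks25,Marks26}; the third requires it to be modified at large field values. We set $c=G=\hbar=1$ and measure lengths in units of $1/\mu$.

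\section{Theory and Variational Setup}
The action is
\begin{equation}
\int\sqrt{-g}\Big\{\frac{R}{16\pi}-\frac12\big[g^{\mu\nu}\nabla_\mu\bar\varphi\nabla_\nu\varphi+V\big]\Big\}\du^4x,
\qquad V=\mu^2\sigma_0^2W(u),\quad u=\frac{\varphi}{\sigma_0},\quad W(u)=U(|u|^2).
\end{equation}
Throughout, $U\ge0$ is smooth and
\[
U(0)=0,\quad U'(0)=1,\quad -C\le U'(x)\le C(1+x^2),\quad U(x)<x\ \text{for some }x.
\]
Here and below $C,c$ are positive constants that may change from line to line. The field equation is $\Box u=f(u):=U'(|u|^2)u$, and
\begin{equation}\label{W}
W\ge|u|^2-C|u|^4,\qquad |u|^2\le2W+C|u|^6 .
\end{equation}
The solitonic and axionic examples are
\[
W=|u|^2(1-2|u|^2)^2,\qquad
W=\frac{2}{c_a}\Big(1-\sqrt{1-4c_a\sin^2(|u|/2)}\Big),\quad 0<c_a<\tfrac14 .
\]
We call $W$ \textit{saturating} if it and each of its derivatives are bounded on $\mathbb C$, as in the axionic case.

In spherical symmetry we use the metric $-\alpha^2\du t^2+a^2\du r^2+r^2\du\Omega^2$, with $a^{-2}=1-2m/r$. Put $\kappa=4\pi\sigma_0^2$, $\Pi=au_t/\alpha$, $X=|\Pi|^2+|u_r|^2$ and
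\[
\rho=\tfrac12(a^{-2}X+W),\quad p=\rho-W,\quad q=a^{-2}|\Pi|^2-\rho,\quad j=-\re(\bar\Pi u_r).
\]
The Einstein--Klein--Gordon equations give
\begin{gather}
m_r=\kappa r^2\rho,\qquad \alpha a=\exp\Big(-\kappa\int_r^\infty xX\,\du x\Big),\qquad
\Pi_t=r^{-2}\big(r^2\alpha u_r/a\big)_r-\alpha af(u),\label{EKG}\\
(r^2\rho)_t+(r^2\alpha j/a^3)_r=0,\qquad
(r^2j)_t+(r^2\alpha ap)_r=2r\alpha aq-\alpha a^3m(\rho+p).\label{cons}
\end{gather}
A \textit{state} is a radial pair $\psi=(u,\Pi)$ in $\cH=H^1\times L^2$. Unmarked integrals are over $\mathbb R^3$. For a weight $a\ge1$ define
\[
E_a=\tfrac12\int(a^{-2}X+W),\qquad Q=\int\im(\bar u\Pi),\qquad s=\int|u|^4 .
\]
When $a$ solves the constraint, $\mu M=\sigma_0^2E_a$ and $\mu^2N=\sigma_0^2Q$. In flat space ($\kappa=0$) we write $E=E_1$ and $B=E-Q$. We use Strauss's results \cite{Strauss} that $s$ is weakly continuous on $\cH$ and that
\begin{equation}\label{Strauss}
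r|u(r)|\le C\|u\|_{H^1(|x|>r)} .
\end{equation}

We first describe a potential well in flat space. The argument adapts the local minimization of Ref.~\cite{JL} and the compactness method of Ref.~\cite{CL}. Part (ii) assumes only two inequalities, which will matter when the star exchanges mass and charge with its surroundings.

\begin{lemma}\label{well}
There are $e_c,s_0>0$ and $\lambda_0\in(0,1)$ such that the following hold for all $e<e_c$ close to $e_c$.

(i) The minimum $b(e)=\min\{B:E\le e,\ s\ge s_0\}$ is attained, and $0<b(e)\le C(e_c-e)$. The set $\Gamma$ of minimizers is compact, and $E=e$, $s>2s_0$ on it.

(ii) Let $c_\lambda=(1-\lambda)e+\lambda b(e)$ and $\Phi_a=\max_{\lambda\in\{\lambda_0,1\}}(E_a-\lambda Q-c_\lambda)$. Given $\epsilon>0$ and $K\ge1$, there is $\delta>0$ such that
\[
1\le a\le K,\quad a^{-2}\ge1-\delta/r,\quad s\ge s_0,\quad E_a\le e_c+1,\quad\Phi_a\le\delta
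\quad\Longrightarrow\quad\dist(\psi,\Gamma)<\epsilon .
\]

(iii) The elements of $\Gamma$ are uniformly bounded Q-balls: $\Pi=\iu\omega u$ and $\Delta u=f(u)-\omega^2u$, with $\omega$ in a compact subset of $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{W} and Sobolev's inequality, a bound on $E$ bounds $\psi$ in $\cH$. With $G=\frac12\|u_r\|_2^2$,
\[
B=\tfrac12\|\Pi-\iu u\|_2^2+G+\tfrac12\int(W-|u|^2)\ge G-Cs,\qquad s\le C\|u\|_2G^{3/2}.
\]
Thus $B\ge0$ when $E$ is small. A wide plateau on which $W<|u|^2$, with $\Pi=\iu u$, has $B<0$. Hence $e_c=\inf\{E:B<0\}$ is positive and finite. For $E\le e_c+1$ we have $G\ge cs^{2/3}$, so there are $s_0,\beta>0$ with
\[
B\ge G/2\ \text{ if }s\le2s_0,\qquad G\ge2\beta\ \text{ if }s\ge s_0 .
\]
Consequently $s\ge s_0$ and $B<\beta$ imply $s>2s_0$ and $3B-2G<-\beta$. The dilation $\psi(x/l)$ acts by
\[
E_l=lG+l^3(E-G),\qquad B_l=lG+l^3(B-G),\qquad s_l=l^3s .
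\]
So a slight expansion of such a state lowers $B$, while any contraction has $E_l\le lE$ and $B_l\le B+C(1-l)$.

For $0\le\lambda\le1$, the functional $E-\lambda Q$ is weakly lower semicontinuous. Indeed it is the sum of a nonnegative quadratic form, the integral of $\frac12(W-|u|^2+C|u|^4)\ge0$, and a multiple of $s$. A sequence with $B<0$ and $E\to e_c$ therefore has a weak limit point with $E\le e_c$, $B\le0$ and $s\ge2s_0$. Contracting it by $l=e/e_c$ gives $b(e)\le C(e_c-e)<\beta$. Minimizers exist by semicontinuity. They have $E=e$, since otherwise we could expand them. They have $B>0$, since otherwise an expansion would give $B<0$ with $E<e_c$.

Let $\mathcal A=\{s\ge s_0,\ E\le e_c+1\}$. We claim that $\psi\in\mathcal A$ and $\Phi_1\le0$ imply $\psi\in\Gamma$. The inequality for $\lambda=1$ says $B\le b$, so $s>2s_0$. Suppose $x=E-e>0$. The other inequality says $B\le b-(1-\lambda_0)x/\lambda_0$, and $B$ is bounded on $\mathcal A$, so $x\le C\lambda_0$. For small $\lambda_0$, contraction by $l=e/E$ gives a competitor with $B_l\le B+Cx<b$, which is impossible. This proves the claim.

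For (ii), take a sequence satisfying the hypotheses with $\delta\to0$. It is bounded, so we may assume that it converges weakly. Since $0\le1-1/a\le\delta/r$, the triple $(u,u_r/a,\Pi/a)$ has the same weak limit as $(u,u_r,\Pi)$. By Hardy's inequality, replacing $\Pi$ by $\Pi/a$ changes $Q$ by $O(\delta)$. Semicontinuity and the claim put the limit in $\Gamma$, where $E-\lambda_0Q=c_{\lambda_0}$. The quadratic part of this functional must then converge to its value at the limit. It is positive definite, so the triple converges strongly, and hence so does $\psi$. This proves (ii), and also the compactness of $\Gamma$.

Each element of $\Gamma$ is a local minimizer of $\Phi_1$, hence a critical point of $E-\omega Q$ for some $\omega\in[\lambda_0,1]$. This gives the equations in (iii). The Pohozaev identity \cite{BL} reads $3(1-\omega)Q=2G-3B>\beta$, which keeps $\omega$ away from $1$. Kato's inequality gives $-\Delta|u|\le(1-\inf U')|u|$, whence
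\begin{equation}\label{sup}
\|u\|_\infty\le C\|u\|_2,
\end{equation}
with $C$ depending only on $\inf U'$.
\end{proof}

\section{Results and Discussion}
We treat in turn the existence of BSs with $E_B>0$ (A), their dispersal (B) and their formation (C). The number $e$ is always as in Lemma~\ref{well}.

\subsection*{A. Existence}
\begin{theorem}\label{exist}
For all small $\sigma_0$ there is a smooth, asymptotically flat BS $u=A(r)e^{\iu\omega t}$, with $A>0$ and $0<\omega<1$, whose distance from $\Gamma$ tends to zero with $\sigma_0$. In particular $\mu E_B/\sigma_0^2\to b(e)>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{well}(iii) there is $D$ such that $|u_r|,|\Pi|\le D-1$ for $r\le1$ on $\Gamma$. Let $\mathcal K$ be the weakly compact set of states in $\mathcal A$ with $|u_r|,|\Pi|\le D$ for $r\le1$. The constraint in \eqref{EKG} is linear in $m$, with solution
\begin{equation}\label{mass}
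2m(r_1)=\int_0^{r_1}\Big[1-(1-\kappa r^2W)\exp\Big(-\kappa\int_r^{r_1}xX\,\du x\Big)\Big]\du r .
\end{equation}
On $\mathcal K$, for small $\kappa$, we have $\kappa r^2W\le1$ by \eqref{Strauss}, and $0\le m\le C\kappa\min(r^3,1)$. Thus $a,\alpha=1+O(\kappa)$.

We minimize $\Phi_a$ over $\mathcal K$, with $a$ given by \eqref{mass}. That formula shows that $m(r_1)$ is increasing in $X$ and weakly lower semicontinuous. The charge in $r<r_1$ is weakly continuous. By \eqref{W} and \eqref{Strauss}, the region $r>r_1$ contributes at least $-C/r_1$ to $E_a-\lambda Q$. Letting $r_1\to\infty$ shows that $\Phi_a$ is weakly lower semicontinuous, so a minimizer exists. Replacing it by $(|u|,\iu|\Pi|)$, we may assume $u\ge0$. The minimum is at most $0$, because $E_a\le E$ on $\Gamma$. By Lemma~\ref{well}(ii) the minimizers approach $\Gamma$ as $\kappa\to0$, so the inequalities defining $\mathcal A$ are strict for them.

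Varying the constraint gives $\delta E_a=\frac12\int\alpha a\,(a^{-2}\delta X+\delta W)$. For some $\omega\in[\lambda_0,1]$, the variation of $E_a-\omega Q$ is nonnegative in all directions allowed by the two convex pointwise constraints. Writing $\delta u=-\int_r^\infty\delta u_r\,\du x$, we obtain
\[
\Pi=P\Big(\frac{\iu\omega au}{\alpha}\Big),\qquad
u_r=P\Big(\frac{a}{\alpha r^2}\int_0^r\big[\alpha af(u)+\iu\omega\Pi\big]x^2\du x\Big).
\]
Here $P$ is the projection onto the disc of radius $D$ for $r\le1$, and the identity for $r>1$.

Every sequence $\kappa\to0$ has a subsequence along which the minimizers converge to a Q-ball in $\Gamma$. The convergence of $u$ is uniform, by \eqref{Strauss} and the bound on $u_r$. The first equation, taken for $r>1$, shows that $\omega$ tends to the frequency of this Q-ball. Both arguments of $P$ then converge uniformly on $r\le1$ to functions bounded by $D-1$. Hence $P$ can be omitted for small $\kappa$, and we have a static solution of \eqref{EKG}; the angular Einstein equation follows from the Bianchi identity. Iterating the integral equations gives smoothness, uniqueness for the radial ODE gives $u>0$, and $\omega<1$ gives exponential decay.
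\end{proof}

\subsection*{B. Dispersal without symmetry}
We now drop spherical symmetry. Consider a smooth solution foliated by complete, asymptotically flat maximal slices $(\mathbb R^3,\gamma)$. We assume the usual fall-off, so that $M$ and $N$ are conserved and $s$ is continuous in time. In this part, norms and integrals refer to $\gamma$. The energy density is $\mu^2\sigma_0^2\rho$, where $\rho=\frac12(|\dot u|^2+|\nabla u|^2+W)$ and $\dot u$ is the unit normal derivative. We call a slice \textit{$K$-regular} if
\[
\|v\|_6^2\le K\|\nabla v\|_2^2\ \text{ for all }v\in C_c^\infty,\qquad \sigma_0^2\int\rho\le K\mu M .
\]
The first condition excludes long, narrow throats. The second says that the proper mass is at most $KM$. Neither requires $\gamma$ to be close to the metric of the star.

\begin{theorem}\label{nodisp}
For each $K\ge2$ there are $s_K\in(0,s_0]$ and $\beta_K,c_K>0$ with the following property for all small $\sigma_0$. Suppose that initially
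\begin{equation}\label{trap}
\mu M<(e_c+1)\sigma_0^2,\qquad \mu E_B<\beta_K\sigma_0^2,\qquad s>s_K .
\end{equation}
Then, for as long as the slices are $K$-regular, $s>s_K$, and $|\varphi|\ge c_K\sigma_0$ on a set of volume at least $c_K\mu^{-3}$.
\end{theorem}

If $e$ is so close to $e_c$ that $b(e)<\beta_K$, the stars of Theorem~\ref{exist} are $K$-regular and satisfy \eqref{trap}, with relative margins that do not shrink as $\sigma_0\to0$. The theorem therefore covers all perturbations of these stars, gravitational waves included, that change $M$, $N$ and $s$ by less than a fixed fraction.

\begin{proof}
Constants may depend on $K$. Regularity and \eqref{W} bound $\|\dot u\|_2$, $\|\nabla u\|_2$, $\|u\|_6$ and $\|u\|_2$. We use the conformal argument of Schoen and Yau, and their theorem that a complete asymptotically flat 3-manifold of nonnegative scalar curvature has nonnegative mass \cite{SY}.

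Solve $\Delta\Omega=2\pi\sigma_0^2\rho\,\Omega$ with $\Omega\to1$ at infinity, so that $0<\Omega\le1$. On a maximal slice $R_\gamma\ge16\pi\sigma_0^2\rho$. Hence $\Omega^4\gamma$ has nonnegative scalar curvature, and its mass $\mu M-\frac1{2\pi}\oint_\infty\partial_n\Omega$ is nonnegative. Integrating by parts,
\[
\mu M\ge\frac1{2\pi}\int|\nabla\Omega|^2+\sigma_0^2\int\Omega^2\rho .
\]
In particular $\|\nabla\Omega\|_2+\|1-\Omega\|_6\le C\sigma_0$. By \eqref{W}, $\rho\ge|u||\dot u|+\frac12|\nabla u|^2-C|u|^4$. Moreover $\mu^2N\le\sigma_0^2\int|u||\dot u|$, and
\[
\int(1-\Omega^2)|u||\dot u|\le2\|1-\Omega\|_6\|u\|_3\|\dot u\|_2\le C\sigma_0 .
\]
Therefore $\mu E_B/\sigma_0^2\ge\frac12\|\Omega\nabla u\|_2^2-Cs-C\sigma_0$.

Let $v=\min(|u|,\sigma_0^{-1/2})$. Sobolev's inequality for $\Omega v$ gives $\|v\|_6\le C\|\Omega\nabla u\|_2+C\sigma_0^{1/2}$. Also $s\le\|v\|_2\|v\|_6^3+\sigma_0\|u\|_6^6$. Combining these estimates,
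\begin{equation}\label{barrier}
\mu E_B/\sigma_0^2\ \ge\ cs^{2/3}-Cs-C\sigma_0^{2/3}.
\end{equation}
Fix $s_K\le s_0$ with $2\beta_K:=cs_K^{2/3}-Cs_K>0$. For small $\sigma_0$, \eqref{barrier} excludes $s=s_K$, so $s>s_K$ by continuity. The last assertion follows from $s\le c_K^2\|u\|_2^2+\|u\|_6^4\,\mathrm{vol}\{|u|\ge c_K\}^{1/3}$.
\end{proof}

\subsection*{C. Formation}
The barrier \eqref{barrier} acts in both directions of time, so a cloud can only produce one of these stars by starting with excess energy and expelling it. We return to spherical symmetry to show that this happens. Fix a smooth $\theta$ with $0\le\theta\le1$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. The \textit{core} at time $t>0$ is the state $\theta(r/t)\psi(t)$.

\begin{theorem}\label{form}
Let $W$ be saturating, $\epsilon>0$ and $K\ge2$. There are times $t_0<0<t_1$ such that, for all small $\sigma_0$, a nonempty open set of spherically symmetric data at $t_0$ has the following properties.

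(i) Initially $|\varphi|\le\epsilon\sigma_0$, and the energy density is at most $\epsilon\mu^2\sigma_0^2$, everywhere.

(ii) The solution is smooth on $[t_0,t_1]$, with $2m/r\le\epsilon$.

(iii) At $t_1$, and afterwards for as long as the solution is smooth with $a\le K$, the core is within $\epsilon$ of $\Gamma$, and $|\varphi|\le C\sigma_0/t$ for $r\ge t/4$.
\end{theorem}

Openness refers to the $C^\infty$ topology on scalar-field data supported in a fixed ball; the metric is determined by \eqref{EKG}. By (iii), the mass and charge inside $r=t/4$ give $\mu E_B=[b(e)+O(\epsilon)]\sigma_0^2$, which is positive for small $\epsilon$. The condition $a\le K$ fails only if $2m/r$ exceeds $1-K^{-2}$, and $K$ is arbitrary.

The proof has two ingredients. The first is a flat-space solution that turns radiation into a star plus radiation. By a \textit{free wave} we mean a solution of $v_{tt}-\Delta v+v=0$, and we identify a solution at a given time with its state. Put $S=L^3_tL^6_x$. If $v_{tt}-\Delta v+v=F$, the Strichartz estimates \cite{MNO,NS} give
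\begin{equation}\label{Str}
\sup_t\|v\|_\cH+\|v\|_S\le C\big(\|v(0)\|_\cH+\|F\|_{L^1_tL^2_x}\big),\qquad
\|v\|_S\le C\|v(0)\|_{H^{3/4}\times H^{-1/4}}\ \text{ if }F=0 .
\end{equation}
For saturating $W$ the flat equation has global smooth solutions, and the derivative of $u-f(u)$ is bounded by $C\min(1,|u|^2)$. By \eqref{Str} and a continuity argument, a solution \textit{scatters} to the future (has finite $S$ norm there, and approaches a free wave in $\cH$) if the free evolution of its data at some time has small future $S$ norm. The threshold depends only on $W$.

\begin{lemma}\label{create}
Let $W$ be saturating, $\delta_0>0$ and $k_0>1$. The flat equation has a solution $u=y+w$ with Schwartz data that scatters as $t\to-\infty$ and has $\dist(y(t),\Gamma)<\delta_0$ for all large $t$. Here $w$ is a free wave made of modes $e^{\iu\omega t}$, with a smooth amplitude compactly supported in $\omega>k_0$.
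\end{lemma}

\begin{proof}
The map $u(t)\mapsto\bar u(-t)$ preserves $\Gamma$ and the form of $w$, so it suffices to destroy a star by incoming radiation. The idea is that a large, rapidly oscillating wave averages a bounded potential to a constant, and so switches off the force. We describe the oscillations by Young measures, as was done for focusing waves in Ref.~\cite{JMR}. Write $t_\pm=t\pm r$.

\smallskip\noindent\textit{Step 1: an ideal switch disperses the star.}
Choose $T_0$ and smooth data at $t=-T_0$, supported in $r<T_0$ and close to $\Gamma$. By Lemma~\ref{well}(ii) and the conservation laws, their flat evolution $z_0$ stays as close to $\Gamma$ as we wish for all time. For $t\le-T_0$ it is supported in $t_+<0$.

Let $\ell\ge1$, $0<\eta<1$ and $L=\ell/\eta$. Let $\chi=\eta$ on $[0,L]$ and $\chi=1$ elsewhere. Solve
\[
z_{tt}-\Delta z+\chi(t_+)\chi(t_-)f(z)=0,\qquad z=z_0\ \text{ for }t\le-T_0 .
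\]
Define $\tilde t\pm\tilde r=\int_0^{t_\pm}\chi$ and $Z=rz/\tilde r$. Then $\tilde r\le r$. The equation is $4\partial_+\partial_-(rz)=-\chi(t_+)\chi(t_-)rf(z)$, so in the new variables
\[
Z_{\tilde t\tilde t}-\tilde\Delta Z+Z=Z-\frac r{\tilde r}f\Big(\frac{\tilde r}rZ\Big),
\]
and the right side is bounded by $C(\tilde r/r)^2|Z|^3$. The switch thus weakens the self-interaction relative to the mass.

In $t_+<0$ the two sets of variables agree and $Z=z_0$. Let $Z_1$ solve the linear equation for $\tilde t\ge-T_0$, with the same data and with only the part of the source that lies in $t_+<0$. Then $Z_1\in S$ is independent of $\ell$ and $\eta$. With $\vartheta=(\tilde r/r)^{2/3}\,1_{t_+>0}$, \eqref{Str} gives
\[
\|Z-Z_1\|_S\le C\|\vartheta Z_1\|_S^3+C\|Z-Z_1\|_S^3
\]
on every interval starting at $-T_0$. Choose $\ell$ so that $Z_1$ has small $S$ norm on $\tilde t\ge\ell$. At a point with $\tilde t<\ell$, $\tilde r>0$ and $\tilde t+\tilde r>0$, the interval $[\tilde t-\tilde r,\tilde t+\tilde r]$ overlaps $(0,\ell)$. There $r\to\infty$, and so $\vartheta\to0$, as $\eta\to0$. By dominated convergence we can fix $\eta$ so that $\|\vartheta Z_1\|_S$ is small. Then $Z\in S$ by continuity, and $Z$ scatters.

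In $t_->L$, $z$ is a time translate of $Z$. The rest of its late-time support lies in the strip $-2T_0\le t_-\le L$. Free waves have group velocity less than $1$, so the energy of $Z$ in $\tilde r>\tilde t-C$ tends to zero for every $C$. Within the strip, slices of constant $t$ and of constant $\tilde t$ are a bounded distance apart. The local energy inequality for $rz=\tilde rZ$ therefore shows that the energy of $z$ in the strip also tends to zero. Hence $\|z-z_F\|_\cH\to0$ for some free wave $z_F$.

\smallskip\noindent\textit{Step 2: a switch of finite amplitude.}
Let $\nu^\Lambda$ be the probability measure on $\mathbb C$ with density $2(\pi\Lambda^2)^{-1}\log_+(\Lambda/|\zeta|)$. For $x\in\mathbb R$, let $\nu_x$ be the sum of $(1-\chi(x))\nu^\Lambda$ and a point mass $\chi(x)$ at $0$. Let $z_\Lambda$ equal $z_0$ for $t\le-T_0$ and solve
\begin{equation}\label{avg}
z_{tt}-\Delta z+f_\Lambda(t,r,z)=0,\qquad
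f_\Lambda=\iint f\Big(z+\frac{\zeta-\zeta'}r\Big)\du\nu_{t_+}(\zeta)\,\du\nu_{t_-}(\zeta').
\end{equation}
The force $f_\Lambda$ is uniformly Lipschitz in $z$. Each term containing $\nu^\Lambda$ vanishes at $z=0$ by symmetry, and has Lipschitz constant at most $\|f\|_\infty\|\nabla\nu^{\Lambda/r}\|_1\le Cr/\Lambda$. So $|f_\Lambda-\chi(t_+)\chi(t_-)f|\le Cr|z|/\Lambda$. By Gronwall's inequality, $z_\Lambda\to z$ in $\cH$ at each time as $\Lambda\to\infty$.

We also need an estimate uniform in time. For $t>L$, $f_\Lambda$ differs from $f$ only in the shell $0\le t_-\le L$, where it comes from the static potential
\[
W_\Lambda(r,z)=\eta W(z)+(1-\eta)\int\big[W(z+\zeta)-W(\zeta)\big]\du\nu^{\Lambda/r}(\zeta).
\]
Green's formula in the plane gives $\int\Delta_\zeta W\,\du\nu^x=4W(x)/x^2\ge0$. This sign is the reason for the logarithmic density. By rotation invariance and Taylor's theorem,
\[
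W_\Lambda=\Big[\eta+(1-\eta)\frac{W(\Lambda/r)}{(\Lambda/r)^2}\Big]|z|^2+O(|z|^3),
\]
uniformly in $r$ and $\Lambda$. Hence $W$ and $W_\Lambda$ both lie between $\frac\eta2|z|^2$ and $C|z|^2$ when $|z|\le c\eta$.

Given a small $\delta_1$, choose $T_1>L+1$, and then $\Lambda$, so that
\[
\|(z_\Lambda-z_F)(T_1)\|_\cH+\|z_F(T_1)\|_{\cH(r>T_1-L)}+\|z_F\|_{S(t\ge T_1)}\le\delta_1 .
\]
Apply energy conservation for $t\ge T_1$, first in $t_-<0$ and then in the shell. The inward flux density through a cone of constant $t_-$ is $\frac12(|z_t+z_r|^2+W)$, with $W_\Lambda$ in place of $W$ on the side of the shell. The two fluxes through $t_-=0$ are therefore comparable. It follows that the squared $\cH$ norm of $z_\Lambda$ in $t_-<L$, and its total free-field flux through $t_-=L$, are at most $C_\eta\delta_1^2$, with $C_\eta$ independent of $\Lambda$ and $T_1$. The condition $|z_\Lambda|\le c\eta$ used here persists by \eqref{Strauss} and continuity. The same bounds hold for $z_F$.

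In the cone $\mathcal C=\{T_1\le t\le T,\ t_->L\}$, the difference $d=z_\Lambda-z_F$ solves the Klein--Gordon equation with source $O(|z_\Lambda|^3)$. The energy inequality bounds $d(T)$. Since $\mathcal C$ lies in the past domain of dependence of its top, \eqref{Str} applied backwards from $T$ bounds $d$ in $S(\mathcal C)$. Together,
\[
\|d(T)\|_\cH+\|d\|_{S(\mathcal C)}\le C_\eta\delta_1+C\big(\delta_1+\|d\|_{S(\mathcal C)}\big)^3 .
\]
By continuity, $\|d(T)\|_\cH\le C_\eta\delta_1$ for all $T\ge T_1$. We fix $\delta_1$, and with it $T_1$ and $\Lambda$, so that the free evolution of every such $z_\Lambda(T)$ has future $S$ norm below half the scattering threshold.

\smallskip\noindent\textit{Step 3: building the switch from the field itself.}
A bounded sequence $G_n(x)$ \textit{generates} $\nu_x$ if $F(G_n)\rightharpoonup\int F\,\du\nu_x$ for every continuous $F$. By rapidly repeating a profile with the required distribution of values, and smoothing, we obtain $g_n\in C_c^\infty(0,L)$ with $0\le g_n\le\Lambda$ that generate the distribution of $|\zeta|$ under $\nu_x$. Then $G_n=g_ne^{\iu k_nx}$ generates $\nu_x$ if $k_n\to\infty$ fast enough. Let $\theta_1$ be a smooth cutoff supported in $[\frac12,2]$ and equal to $1$ near $1$. Define the free waves
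\[
w_n=\frac{\iu}{\pi r}\int\hat g_n(\omega-k_n)\,\theta_1(\omega/k_n)\,e^{\iu\omega t}\sin\big(r\sqrt{\omega^2-1}\big)\,\du\omega ,
\qquad \hat g(\omega)=\int ge^{-\iu\omega x}\du x.
\]
For fixed $g_n$ and $k_n\to\infty$ they have three properties.
\begin{itemize}
\item Since $\sqrt{\omega^2-1}=\omega+O(1/k_n)$, the difference $rw_n-G_n(t_+)+G_n(t_-)$ tends to zero in $L^2(\du r)\cap L^\infty$, locally uniformly in $t$.
\item For all $t$, $\|w_n\|_2\le C\|g_n\|_2$ and $|rw_n|\le\|\hat g_n\|_1$.
\item For $|t|\ge4L$ and $r\le|t|/2$, $w_n$ and its derivatives decay faster than any power of $k_n|t|$. To see this, insert the definition of $\hat g_n$ and integrate by parts in $\omega$, using $|t-x|\ge\frac34|t|$.
\end{itemize}
We use $\|w\|_6^3\le\|w\|_\infty^2\|w\|_2$. The integrand below is then $O(t^{-2})$ uniformly in $k_n$, and its upper limit as $k_n\to\infty$ is at most $C(\Lambda,L)t^{-2}$. So we can let $k_n$ grow so fast that the first property holds along the sequence and
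\begin{equation}\label{tail}
\limsup_{n\to\infty}\int_{|t|>T}\Big(\|w_n\|_6^3+\Big\|\frac{w_n}{1+r^2}\Big\|_2\Big)\du t\le\frac{C(\Lambda,L)}T\qquad(T\ge4L).
\end{equation}

Fix a large $T$, and let $u_n=y_n+w_n$ solve the flat equation with $y_n=z_0$ as a state at $t=-T$. Then
\[
(y_n)_{tt}-\Delta y_n+f(y_n+w_n)-w_n=0 .
\]
As $f$ is Lipschitz and $\|w_n\|_2$ is bounded, $y_n$ is bounded in $\cH$ on $[-T,T]$. By finite propagation speed it tends to zero outside a fixed ball. A subsequence therefore converges in $C([-T,T];H^{3/4}\times H^{-1/4})$ to some $y_\infty$. Because $t_+$ and $t_-$ are independent variables, the pair $(G_n(t_+),G_n(t_-))$ generates $\nu_{t_+}\otimes\nu_{t_-}$. Hence $f(y_n+w_n)\rightharpoonup f_\Lambda(t,r,y_\infty)$ and $w_n\rightharpoonup0$. Uniqueness for \eqref{avg} gives $y_\infty=z_\Lambda$. At $t=T$, write $u_n=z_\Lambda+(y_n-z_\Lambda)+w_n$. Step 2, \eqref{Str} and \eqref{tail} control the three terms, and show that $u_n$ scatters to the future if $T$, and then $n$, are large.

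For $t\le-T$, $y_n$ solves the flat equation with the source
\begin{equation}\label{source}
F=f(y_n)+w_n-f(y_n+w_n),\qquad |F|\le C|w_n|\min\big(1,|y_n|^2+|w_n|^2\big).
\end{equation}
While $y_n$ is near $\Gamma$, \eqref{Strauss} and \eqref{tail} show that $E(y_n)$ and $Q(y_n)$ change by at most $C\|F\|_{L^1_tL^2_x}\le C/T$. For large $T$, Lemma~\ref{well}(ii) and continuity keep $y_n$ within $\delta_0$ of $\Gamma$ for all $t\le-T$. Taking $k_n>2k_0$ completes the proof.
\end{proof}

The second ingredient prevents the expelled radiation, which may far outweigh the star, from destroying it later when gravity is present. It is a relativistic counterpart of the propagation and monotonicity estimates of Refs.~\cite{Graf,MMT}. For $0<\lambda\le1$, a \textit{$\lambda$-weight} is a smooth concave function $h(\xi)$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$, is affine for $\xi\ge1$, and satisfies $h\ge\lambda\sqrt{1-\xi^2}$ on $[0,1]$. Set
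\[
J_h=\int\big[(h-\xi h')\rho+h'j\big],\qquad\xi=r/t .
\]

\begin{lemma}\label{mono}
Let $0\le\kappa\le1$, and let $h$ be a $\lambda$-weight. Consider a smooth solution on $[t_1,t]$, $t_1\ge1$, with rapidly decaying matter, $a\le K$ and $E_a\le\bar E$. Then, with $C=C(h,K,\bar E)$,
\[
J_h(t)\le J_h(t_1)+C/t_1,\qquad (E_a-\lambda Q)(\theta\psi(t))\le J_h(t)-\lambda Q(\psi)+C/t .
\]
\end{lemma}

\begin{proof}
The state is bounded in $\cH$. For $r\ge t/4$, \eqref{EKG} and \eqref{Strauss} give $a,\alpha=1+O(1/t)$ and $u=O(1/t)$. Since $h'=0$ for $r<t/2$, the laws \eqref{cons} yield
\[
\frac{\du J_h}{\du t}=\frac1t\int\Big[h''(\xi^2\rho-2\xi j+p)+\frac{2h'}\xi q\Big]+O(t^{-2})
=\frac1t\int\big[h''|\xi\Pi+u_r|^2+Hq\big]+O(t^{-2}),
\]
where $H=(1-\xi^2)h''+2h'/\xi$. The field equation gives
\[
2\alpha aq=\partial_t\re(\bar u\Pi)-r^{-2}\partial_r\big(r^2\alpha a^{-1}\re(\bar uu_r)\big)+\alpha a\big(U'|u|^2-W\big).
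\]
The last term is $O(|u|^4)$, and $H$, $H'$, $\xi H'$ are bounded. Hence
\[
\frac1t\int Hq=\frac{\du}{\du t}\Big[\frac1{2t}\int H\re(\bar u\Pi)\Big]+O(t^{-2}).
\]
As $h''\le0$, integration in time proves the first inequality.

Let $x_0=h-\xi h'$ and $x_1=-h'\ge0$. The tangent lines of $h$ lie above $h$, and hence above $\lambda\sqrt{1-\xi^2}$. This means $x_0\ge(x_1^2+\lambda^2)^{1/2}$, so by Cauchy--Schwarz
\begin{equation}\label{D}
\mathcal D:=\tfrac12x_0\big(|\Pi|^2+|u_r|^2+|u|^2\big)+x_1\re(\bar\Pi u_r)-\lambda\im(\bar u\Pi)\ge0 .
\end{equation}
Since $h=1$ on the support of $\theta$, the estimates for $r\ge t/4$ give
\[
J_h-\lambda Q(\psi)-(E_a-\lambda Q)(\theta\psi)=\int(1-\theta^2)\mathcal D+O(1/t),
\]
which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
Decrease $\epsilon$ so that the $2\epsilon$-neighbourhood of $\Gamma$ lies in $\mathcal A$, and take $\delta$ from Lemma~\ref{well}(ii). Choose $\delta_0<\epsilon/4$ so that $\Phi_1\le\delta/4$ within $\delta_0$ of $\Gamma$. Let $u=y+w$ be given by Lemma~\ref{create}, with $k_0$ large. The group velocities of $w$ lie in a compact interval $I\subset(0,1)$ close to $1$.

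For each $\lambda\in\{\lambda_0,1\}$ there is a $\lambda$-weight equal to $\lambda\sqrt{1-\xi^2}$ on $I$. To construct it, cut off the second derivative of $\lambda\sqrt{1-\xi^2}$ just outside $I$. The resulting concave function is no smaller than the original. Its left affine part is steep for large $k_0$, and so reaches $1$ at some $\xi>\frac12$. Take the minimum with $1$ and round the corner.

We now estimate $J_h-\lambda Q$ for the flat solution as $t\to\infty$. The source \eqref{source} obeys $\|(t+r)F\|_2=O(1/t)$. Thus $E(y)$ and $Q(y)$ converge, and
\[
\frac{\du}{\du t}\int t\,h(r/t)\,\rho(y)=J_h(y)+O(1/t).
\]
The integral is at most $tE(y)$, because $h\le1$. Hence $\liminf J_h(y)\le\lim E(y)$.

By stationary phase, up to $o(1)$ in $L^2$, $w$ is supported in $\xi\in I$ and satisfies $w_t=\iu w/\sqrt{1-\xi^2}$ and $w_r=-\xi w_t$. The form \eqref{D} vanishes for such values, so $\int\mathcal D(w)\to0$. The form is nonnegative, so Cauchy--Schwarz gives $\int\mathcal D(u)=\int\mathcal D(y)+o(1)$. The remaining term $\frac12\int x_0(W-|u|^2)$ of $J_h-\lambda Q$ also differs by $o(1)$ between $u$ and $y$, since $w\to0$ in $L^4$. Therefore
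\[
\liminf_{t\to\infty}\,(J_h-\lambda Q)(u)\le c_\lambda+\delta/4 .
\]
By Lemma~\ref{mono} with $\kappa=0$, the upper limit obeys the same bound. Let $C$ be the constant of that lemma for $\bar E=E(u)+1$. We can now fix $t_1$ so that, at $t_1$ and for both values of $\lambda$,
\begin{equation}\label{open}
J_h-\lambda Q-c_\lambda+2C/t_1<\delta,\qquad\dist(\theta\psi,\Gamma)<\epsilon .
\end{equation}

These strict inequalities survive three small changes. First, approximate the free wave to which $u$ scatters in the past by one with Schwartz data. That wave and its first derivatives tend to zero uniformly as $t\to-\infty$. Use its state at a very early time $t_0$, cut off at a large radius, as new data. Then (i) holds strictly. Since $u$ has finite $S$ norm on $(-\infty,t_1]$, \eqref{Str} applied on finitely many subintervals shows that the state at $t_1$ changes little, uniformly in $t_0$.

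Second, increase $\kappa$ from zero, and third, perturb the data. The interval $[t_0,t_1]$ is now fixed, and outside the matter the metric is Schwarzschild. Smooth solutions of the reduced Einstein equations depend continuously on the data and on $\kappa$ in compact regions (Cauchy stability \cite{Ringstrom}). For small $\kappa$ we thus obtain an open set of data satisfying (i), (ii), \eqref{open}, $E_a\le\bar E$ and $2m(\infty)\le\delta$.

For $t\ge t_1$, Lemma~\ref{mono}, conservation of $Q$ and \eqref{open} give $\Phi_a(\theta\psi)<\delta$. As long as the core is within $2\epsilon$ of $\Gamma$, Lemma~\ref{well}(ii) puts it within $\epsilon$. By continuity it stays there. The bound for $r\ge t/4$ is \eqref{Strauss}.
\end{proof}

Theorem~\ref{form} applies directly to the axionic potential. It also applies to a potential that is solitonic for $|u|\le u_*$, where $u_*\ge1$, and is then nondecreasing and eventually constant. The constants in \eqref{W} and \eqref{sup}, and the plateau bound on $e_c$, do not depend on this modification. For large $u_*$, therefore, the elements of $\Gamma$ and the stars of Theorem~\ref{exist} have $|u|<u_*$. They are exact solutions of the solitonic model, and the modification is felt only by the focusing radiation.

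\section{Conclusions}
For solitonic, axionic and many other potentials, we have constructed BSs with $E_B>0$ and identified in \eqref{barrier} an obstruction to dispersal of the kind conjectured in Ref.~\cite{Marks25}. It holds for nonlinear perturbations without symmetry. For saturating potentials, such stars also form from open sets of dilute data. This does not conflict with the simulations of Ref.~\cite{Marks26}. Our data contain an imploding shell of short wavelength, the process is driven by the self-interaction rather than by gravitational cooling, and the open sets may be very small.

Several questions remain. Our thresholds on $\sigma_0$ and $e_c-e$ are not explicit, so we cannot say whether they include the particular models evolved in Refs.~\cite{Marks25,Marks26}. We have not excluded a strong-field phase at late times; this would require control of norms stronger than the energy. Lastly, Lemma~\ref{create} uses the boundedness of the potential, and formation for the unmodified sextic potential is still open.

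\end{document}
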